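\documentclass[a4paper,12pt]{article}

\usepackage{times}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\tribo}{\mathbf{t}}
\newcommand{\Card}{\operatorname{Card}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Open problem}

\begin{document}

\title{Balance and Abelian Complexity of the Tribonacci Word: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Richomme, Saari and Zamboni proved that the Tribonacci word, the fixed point of $0\mapsto 01$, $1\mapsto 02$, $2\mapsto 0$, is $2$-balanced, and that its Abelian complexity $\rho$ has range exactly $\{3,4,5,6,7\}$. We give short, self-contained proofs of both theorems, using neither a computer nor numerical estimates. The balance property follows from one lemma on the gaps between occurrences of a letter, which treats the three letters together. The five values of $\rho$ all occur at the Tribonacci numbers $T_k$, where a two-term recurrence gives $\rho(T_k)=\min\{7,\,3+\lfloor (k+1)/4\rfloor\}$.
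\end{abstract}

\section{Introduction}

All words below are over the alphabet $\{0,1,2\}$ unless we say otherwise. We write $\varepsilon$ for the empty word, $|w|$ for the length of a finite word $w$, and $|w|_a$ for the number of times the letter $a$ appears in $w$. The {\it Parikh vector} of $w$ is
\[\Psi(w)=(|w|_0,|w|_1,|w|_2).\]
A {\it factor} of an infinite word is a finite string of consecutive letters of that word.

\begin{definition}
An infinite word is $C$-balanced if $|U|_a\leq |V|_a+C$ whenever $a$ is a letter and $U,V$ are factors with $|U|=|V|$. Its Abelian complexity is the function which assigns to $n\geq 1$ the number of distinct Parikh vectors of its factors of length $n$.
\end{definition}

On two letters, the aperiodic $1$-balanced words are the Sturmian words of Morse and Hedlund \cite{MH}, and their Abelian complexity is identically $2$. On three letters the corresponding role is played by the Arnoux--Rauzy words \cite{AR}, but Cassaigne, Ferenczi and Zamboni \cite{CFZ} found that these need not be $C$-balanced for any $C$. The basic example, studied by Rauzy \cite{Ra} in connection with a translation of the $2$-torus, is the {\it Tribonacci word}
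\[\tribo=t_0t_1t_2\cdots=0102010010201\cdots,\]
which is fixed by the morphism
\[\tau:\quad 0\mapsto 01,\qquad 1\mapsto 02,\qquad 2\mapsto 0.\]
Its factors $101$ and $020$ show that it is not $1$-balanced. Let $\rho$ denote its Abelian complexity. We reprove the two main results of Richomme, Saari and Zamboni \cite[Theorems 1.3 and 1.4]{RSZ}.

\begin{theorem}\label{balance}
The word $\tribo$ is $2$-balanced.
\end{theorem}

\begin{theorem}\label{range}
We have $\{\rho(n)\mid n\geq 1\}=\{3,4,5,6,7\}$.
\end{theorem}

Two proofs of Theorem~\ref{balance} appear in \cite{RSZ}. One takes a shortest counterexample and undoes $\tau$ one step at a time, with a case for each letter and further subcases. Berth\'e, Cassaigne and Steiner \cite{BCS} streamlined this method and extended it to a class of Arnoux--Rauzy words. For $\tribo$, their argument follows the counterexample through three successive preimages, eliminating alternatives along the way. The other proof in \cite{RSZ} rests on numerical bounds involving the eigenvalues of $\tau$, and was carried over to larger alphabets by B\v rinda, Pelantov\'a and Turek \cite{BPT}.

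We also take a shortest counterexample, but if the imbalance is in the letter $a$, we undo $\tau^{a+1}$ in a single step. A comparison of lengths then leaves just one possible configuration, and a second use of the same lemma excludes it. The blocks in that lemma are the return words to $a$, in the sense of Durand \cite{Du}. Powers of the morphism were used in a related way in \cite[Section 4]{BPT}, to bound the balance constants of the other letters in terms of that of $0$.

In \cite{RSZ}, the upper bound in Theorem~\ref{range} comes from a diagram of twelve vectors, and the five values are found by computer, the value $7$ first occurring at $n=3914$. Turek \cite{Tu1} showed that $4$, $5$ and $6$ occur infinitely often, by a method he called Abelian co-decomposition. In \cite{Tu2} he used it to reprove Theorem~\ref{range} and to build an automaton computing $\rho$, through an enumeration of $56$ pairs of words and $277$ sets of such pairs. Shallit \cite{Sh} obtained such an automaton with the prover {\tt Walnut}. We borrow Turek's decomposition, but we need only the pairs $(01,10)$ and $(02,20)$. They lead to a recurrence which can be solved in closed form.

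\begin{proposition}\label{formula}
Let $T_k=|\tau^k(0)|$, so that $(T_k)_{k\geq 0}=1,2,4,7,13,\ldots$ Then for all $k\geq 0$,
\[\rho(T_k)=\min\Bigl\{7,\ 3+\Bigl\lfloor \frac{k+1}{4}\Bigr\rfloor\Bigr\}.\]
\end{proposition}

None of the results cited above is used in the proofs.

\section{A Proof of Theorem~\ref{balance}}

\subsection{Preliminaries to the proof of Theorem~\ref{balance}}

The first three powers of $\tau$ are as follows. The formulas in the last column hold for every word $w$, since they hold for letters.
\begin{equation}\label{table}
\begin{array}{c|lll|l}
a&\tau^{a+1}(0)&\tau^{a+1}(1)&\tau^{a+1}(2)&|\tau^{a+1}(w)|\\ \hline
0&\underline{0}1&\underline{0}2&\underline{0}&2|w|-|w|_2\\
1&0\underline{1}02&0\underline{1}0&0\underline{1}&3|w|+|w|_0-|w|_2\\
2&010\underline{2}010&010\underline{2}01&010\underline{2}&6|w|+|w|_0-2|w|_2
\end{array}
\end{equation}
Every factor of $\tribo$ occurs infinitely often, since it lies in some prefix $\tau^k(0)$, and $\tribo=\tau^k(\tribo)$ contains infinitely many $0$'s.

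For finite words $u$ and $v$, we write $u\prec v$ if $|u|<|v|$ and $|u|_b\leq |v|_b$ for every letter $b$.

\begin{lemma}\label{gaps}
Let $W$ be a factor of $\tribo$, let $a$ be a letter, and let $m\geq 1$.
\begin{enumerate}
\item[(i)] If $|W|_a>m$, then $\tau^{a+1}(w)\prec W$ for some factor $w$ of $\tribo$ of length $m$.
\item[(ii)] If $|W|_a<m$, then $W\prec\tau^{a+1}(w)$ for some factor $w$ of $\tribo$ of length $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{table}, for each letter $b$ we have $\tau^{a+1}(b)=p\,a\,s_b$, where $p$ is independent of $b$ and neither $p$ nor $s_b$ contains $a$. Hence cutting $\tribo$ before each $a$ gives
\[\tribo=\tau^{a+1}(\tribo)=p\,(a\,s_{t_0}p)(a\,s_{t_1}p)(a\,s_{t_2}p)\cdots.\]
Call the words in parentheses {\it blocks}. Any $m$ consecutive blocks together have the same Parikh vector as $\tau^{a+1}(w)$ for some factor $w=t_i\cdots t_{i+m-1}$.

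In case (i), $W$ contains $m$ consecutive blocks followed by an $a$. In case (ii), choose an occurrence of $W$ to the right of the first $a$ of $\tribo$, and take the $m$ blocks starting at the last $a$ strictly before this occurrence. If $W$ extended beyond these blocks, it would contain the next $m$ occurrences of $a$. So $W$ lies within these blocks and omits their first letter.
\end{proof}

\subsection{Proof of Theorem~\ref{balance}}

Assume the theorem is false. Choose factors $U,V$ of the same length $n$, with $n$ least possible, such that $|U|_a\geq |V|_a+3$ for some letter $a$. Put $m=|V|_a+1$, so that
\[|V|_a<m<m+1<|U|_a\leq n.\]
Lemma~\ref{gaps} gives factors $u$ and $v$, of lengths $m+1$ and $m$, with $|\tau^{a+1}(u)|<n<|\tau^{a+1}(v)|$. Thus
\[\Delta=|\tau^{a+1}(u)|-|\tau^{a+1}(v)|\leq -2.\]
Since $m<n$, the letter counts of $v$ and of $u$ with its last letter deleted differ by at most $2$. Therefore
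\[x=|v|_0-|u|_0\leq 2\qquad\mbox{and}\qquad z=|u|_2-|v|_2\leq 3.\]
By the last column of \eqref{table}, $\Delta$ is one of the numbers
\[2-z,\qquad 3-x-z,\qquad 6-x-2z,\]
and all three are at least $-1$ unless $x=2$ and $z=3$. So $x=2$ and $z=3$.

Now $\ell=|u|_0+1$ satisfies $|u|_0<\ell<|v|_0<n$. Lemma~\ref{gaps}, applied with the letter $0$, gives factors $u'$ and $v'$, both of length $\ell$, with $u\prec\tau(u')$ and $\tau(v')\prec v$. Then
\[|u'|_1-|v'|_1=|\tau(u')|_2-|\tau(v')|_2\geq |u|_2-|v|_2=3,\]
which contradicts the choice of $n$.\qed

\begin{remark}
The last paragraph does the work of the case $i=2$ of \cite[Lemma 2.2]{RSZ}. The three values of $\Delta$ replace the case analysis which follows that lemma.
\end{remark}

\section{Abelian complexity}

\subsection{Proof of Theorem~\ref{range}}

Fix $n\geq 1$. From the Parikh vectors of the factors of length $n$, subtract their coordinatewise minimum. By Theorem~\ref{balance}, this leaves $\rho(n)$ vectors in $\{0,1,2\}^3$, all with the same coordinate sum. Hence $\rho(n)$ is at most the largest coefficient of
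\[(1+q+q^2)^3=1+3q+6q^2+7q^3+6q^4+3q^5+q^6,\]
that is, $\rho(n)\leq 7$.

If $w0$, $w1$, $w2$ are factors of $\tribo$, then so are $\tau(w)01$, $\tau(w)02$, $\tau(w)00$, the last because the image of every letter begins with $0$. Iterating $w\mapsto\tau(w)0$ from $w=\varepsilon$, we get arbitrarily long factors which can be followed by each of the three letters. A suffix of length $n-1$ of such a factor has three extensions with distinct Parikh vectors, so $\rho(n)\geq 3$.

Finally, by Proposition~\ref{formula}, which we prove next, the values of $\rho$ at $T_0$, $T_3$, $T_7$, $T_{11}$, $T_{15}$ are $3$, $4$, $5$, $6$, $7$.\qed

\subsection{Proof of Proposition~\ref{formula}}

For words $u,v$ of the same length, finite or infinite, let
\[D(u,v)=\{\Psi(v')-\Psi(u')\mid u',v'\mbox{ are finite prefixes of }u,v\mbox{ with }|u'|=|v'|\}.\]
This is the set called ${\rm Vect}$ in \cite{Tu2}. It contains the zero vector $\mathbf 0$, and we have $D(u,u)=\{\mathbf 0\}$ and $D(v,u)=-D(u,v)$. If $\Psi(u_i)=\Psi(v_i)$ for every $i$, then the difference returns to $\mathbf 0$ at the end of each pair $(u_i,v_i)$, so that
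\begin{equation}\label{union}
D(u_1u_2\cdots,\,v_1v_2\cdots)=\bigcup_i D(u_i,v_i).
\end{equation}
The hypothesis $\Psi(u_i)=\Psi(v_i)$ is preserved when $\tau^k$ is applied to both words. For $k\geq 0$, set
\[X_k=D\bigl(\tau^k(01),\tau^k(10)\bigr),\qquad Y_k=D\bigl(\tau^k(02),\tau^k(20)\bigr).\]
Applying $\tau^k$ and then \eqref{union} to the factorizations
\begin{align*}
\tau^3(01)&=0102010\cdot 01\cdot 02\cdot 01, & \tau(02)&=0\cdot 10,\\
\tau^3(10)&=0102010\cdot 10\cdot 20\cdot 10, & \tau(20)&=0\cdot 01,
\end{align*}
we find $X_{k+3}=X_k\cup Y_k$ and $Y_{k+1}=-X_k$. Consequently
\begin{equation}\label{recurrence}
X_{k+4}=X_{k+1}\cup(-X_k)\qquad(k\geq 0).
\end{equation}

To relate these sets to $\rho$, write $\tribo=0\,\mathbf s$, so that $\tribo=\tau^k(0)\tau^k(\mathbf s)$. The factor $W$ of length $T_k$ at position $i$ of $\tribo$ satisfies $uW=\tau^k(0)v$, where $u$ and $v$ are the prefixes of length $i$ of $\tribo=\tau^k(\tribo)$ and of $\tau^k(\mathbf s)$. Thus, as $i$ varies, $\Psi(W)-\Psi(\tau^k(0))$ ranges over $D(\tau^k(\tribo),\tau^k(\mathbf s))$. Now $\tribo=\tau(\tribo)$ is a product of the words $01$, $02$, $0$, all of which appear, and $\mathbf s$ is the corresponding product of the words $10$, $20$, $0$. By \eqref{union},
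\begin{equation}\label{count}
\rho(T_k)=\Card(X_k\cup Y_k)=\Card X_{k+3}.
\end{equation}

It remains to solve \eqref{recurrence}. Put
\[r_0=(-1,1,0),\qquad r_1=(-1,0,1),\qquad r_2=(0,-1,1),\qquad r_{j+3}=-r_j.\]
The sequence $(r_j)$ has period $6$ and runs around the six vertices of a hexagon. We claim that $X_k$ consists of the center and an arc of this hexagon:
\begin{equation}\label{arc}
X_k=\{\mathbf 0\}\cup\{r_{2k+i}\mid 0\leq i\leq h_k\},\qquad\mbox{where } h_k=\Bigl\lfloor\frac{k+2}{4}\Bigr\rfloor.
\end{equation}
For $k\leq 3$ this follows by comparing prefixes:
\begin{align*}
X_0&=D(01,10)=\{\mathbf 0,r_0\}, & X_2&=D(0102010,0100102)=\{\mathbf 0,r_4,r_5\},\\
X_1&=D(0102,0201)=\{\mathbf 0,r_2\}, & X_3&=X_0\cup D(02,20)=\{\mathbf 0,r_6,r_7\}.
\end{align*}
Suppose \eqref{arc} holds for $k$ and $k+1$. We have
\[r_{2(k+1)+i}=r_{2(k+4)+i}\qquad\mbox{and}\qquad -r_{2k+i}=r_{2(k+4)+i+1}.\]
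So by \eqref{recurrence}, the nonzero elements of $X_{k+4}$ are the vectors $r_{2(k+4)+i}$ with $0\leq i\leq h_{k+1}$ or $1\leq i\leq h_k+1$. Since $0\leq h_{k+1}\leq h_k+1=h_{k+4}$, this is \eqref{arc} for $k+4$, and the claim follows.

By \eqref{count} and \eqref{arc},
\[\rho(T_k)=1+\min\{6,\ h_{k+3}+1\}=\min\Bigl\{7,\ 3+\Bigl\lfloor\frac{k+1}{4}\Bigr\rfloor\Bigr\}.\]
This proves Proposition~\ref{formula}, and with it Theorem~\ref{range}.\qed

\begin{remark}
The five lengths we have used are $1$, $7$, $81$, $927$ and $10609$. Apart from the first, they are not the smallest lengths at which the respective values occur. Proposition~\ref{formula} can also be read off the automaton in \cite{Sh}, by giving it the input $1$ followed by $k$ zeros, and this provides an independent check.
\end{remark}

\section{Conclusion}

Both theorems have been obtained from the images of the letters under $\tau$, $\tau^2$ and $\tau^3$. The arguments do not determine $\rho(n)$ for every $n$; for that we refer to \cite{Tu2,Sh}.

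Lemma~\ref{gaps} holds, with the same proof, for the $d$-bonacci word on $\{0,\ldots,d-1\}$, which is fixed by the morphism sending $i$ to $0(i+1)$ for $i<d-1$ and $d-1$ to $0$. It was asked in \cite{RSZ} whether this word is $(d-1)$-balanced, and the spectral estimates of \cite{BPT} confirm this for $d\leq 12$ and for $d\geq 29$. Our comparison of lengths is particular to $d=3$, which suggests the following question.

\begin{problem}
Can Lemma~\ref{gaps} be used to prove, without numerical estimates, that the $d$-bonacci word is $(d-1)$-balanced for every $d\geq 2$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AR} P.~Arnoux and G.~Rauzy, Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$, {\it Bull. Soc. Math. France} 119 (1991), 199--215.

\bibitem{BCS} V.~Berth\'e, J.~Cassaigne and W.~Steiner, Balance properties of Arnoux--Rauzy words, {\it Internat. J. Algebra Comput.} 23 (2013), 689--703. arXiv:1212.5106.

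\bibitem{BPT} K.~B\v rinda, E.~Pelantov\'a and O.~Turek, Balances of $m$-bonacci words, {\it Fund. Inform.} 132 (2014), 33--61. arXiv:1301.3334.

\bibitem{CFZ} J.~Cassaigne, S.~Ferenczi and L.~Q.~Zamboni, Imbalances in Arnoux--Rauzy sequences, {\it Ann. Inst. Fourier} 50 (2000), 1265--1276.

\bibitem{Du} F.~Durand, A characterization of substitutive sequences using return words, {\it Discrete Math.} 179 (1998), 89--101.

\bibitem{MH} M.~Morse and G.~A.~Hedlund, Symbolic dynamics II. Sturmian trajectories, {\it Amer. J. Math.} 62 (1940), 1--42.

\bibitem{Ra} G.~Rauzy, Nombres alg\'ebriques et substitutions, {\it Bull. Soc. Math. France} 110 (1982), 147--178.

\bibitem{RSZ} G.~Richomme, K.~Saari and L.~Q.~Zamboni, Balance and Abelian complexity of the Tribonacci word, {\it Adv. in Appl. Math.} 45 (2010), 212--231. arXiv:0904.2872.

\bibitem{Sh} J.~Shallit, Abelian complexity and synchronization, {\it Integers} 21 (2021). arXiv:2011.00453.

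\bibitem{Tu1} O.~Turek, Abelian complexity and Abelian co-decomposition, {\it Theoret. Comput. Sci.} 469 (2013), 77--91. arXiv:1201.2109.

\bibitem{Tu2} O.~Turek, Abelian complexity function of the Tribonacci word, {\it J. Integer Seq.} 18 (2015). arXiv:1309.4810.

\end{thebibliography}

\end{document}
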